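\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\yesdist}{\mathcal D_{\mathsf{YES}}}
\newcommand{\nodist}{\mathcal D_{\mathsf{NO}}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Quasi-Polynomial Accuracy for Maximum Matching\\ Requires Almost Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of queries needed to estimate the maximum matching size of an $n$-vertex graph within $\epsilon n$. Behnezhad, Roghani, and Rubinstein [STOC'24] proved an $\Omega(n^{2-\delta})$ lower bound for an $\epsilon$ that is exponentially small in $1/\delta^2$. We show that a quasi-polynomially small $\epsilon$ suffices: the bound holds with $\delta=2^{-\frac14\sqrt{\log(1/\epsilon)}}$, even if adjacency list and adjacency matrix queries are both allowed.

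Our hard instances come from stochastic block models with constantly many types and polynomial degrees. For such models we show that the trade-off is optimal up to the constant $\frac14$. A matching upper bound for arbitrary graphs remains open.
\end{abstract}

\section{Introduction}

A \emph{matching} is a set of edges with no common endpoints, and $\mu(G)$ denotes the largest size of a matching in $G$. A central question on sublinear time algorithms is how much of $G$ must be read to estimate $\mu(G)$. An \emph{adjacency list query} asks for the degree of a vertex or for its $i$-th neighbor. A \emph{pair query}, or adjacency matrix query, asks whether two vertices are adjacent.

\paragraph{Related work:}
For maximum degree $\Delta$, Yoshida, Yamamoto, and Ito \cite{YYI} estimate $\mu(G)$ within $\epsilon n$ using $\Delta^{O(1/\epsilon^2)}$ queries. On bipartite graphs the right bound is $\Delta^{\Theta(1/\epsilon)}$, by a lower bound of Behnezhad, Roghani, and Rubinstein \cite{BRR23b} and a recent algorithm of Cohen and Roghani \cite{CR}.

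Much less is known without a degree bound. A $(1/2-\epsilon)$-approximation takes $\Ot(n)$ time \cite{Beh}, and beating $2/3$ takes $n^{1.2-o(1)}$ list queries \cite{BRR23a}. Bhattacharya, Kiss, and Saranurak \cite{BKS} achieve error $\epsilon n$ with $n^{2-\Omega_\epsilon(1)}$ pair queries, and ask for the optimal trade-off between accuracy and time. The work closest to ours is \cite{BRR24}. It shows that $\Omega(n^{2-\delta})$ list queries are needed when $\epsilon=(\delta/400)^{100/\delta^2}$, that is, for
\[
\delta=\Theta\Big(\sqrt{\log\log(1/\epsilon)/\log(1/\epsilon)}\Big).
\]
Azarmehr, Behnezhad, Roghani, and Rubinstein \cite{ABRR} adapted that construction to pair queries, again for some $\epsilon=\epsilon(\delta)$. We know of no better dependence in either model.

\paragraph{Our contribution:}
We make $\delta$ exponentially smaller. Logarithms are in base two.

\begin{theorem}[\textbf{Main Result}]\label{thm:main}
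Let $\epsilon>0$ be a sufficiently small constant and let
\[
\delta=2^{-\frac14\sqrt{\log(1/\epsilon)}},\qquad\text{equivalently}\qquad \epsilon=\delta^{16\log(1/\delta)}.
\]
Any randomized algorithm that estimates $\mu(G)$ within $\epsilon n$ with probability at least $2/3$ makes $\Omega(n^{2-\delta})$ queries, even if it may use both list and pair queries.

This holds even for bipartite graphs that are promised either to have a perfect matching or to satisfy $\mu(G)\le n/2-3\epsilon n$.
\end{theorem}

By K\H{o}nig's theorem, the same bound holds for minimum vertex cover.

One would next hope for a lower bound of $n^{2-\mathrm{poly}(\epsilon)}$. Our second result rules this out for the family of distributions we work with. In a \emph{block model}, every vertex has one of constantly many hidden types. Edges are independent given the types, and the average degree between two types is either zero or polynomial (Definition~\ref{def:block}).

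\begin{theorem}\label{thm:upper}
Let $\epsilon>0$ be a sufficiently small constant and let $\delta=2^{-4\sqrt{\log(1/\epsilon)}}$. For every block model $\mathcal M$ with $N$ vertices per side, there is an algorithm that makes $\Ot(N^{2-\delta})$ pair queries and outputs $\widetilde\mu$ such that, with probability $1-o(1)$:
\begin{itemize}
\item[(i)] $\widetilde\mu\ge\mu(G)-\epsilon N$, for every bipartite input $G$ with $N$ vertices per side;
\item[(ii)] $\widetilde\mu\le\mu(G)+\epsilon N$, if $G$ is drawn from $\mathcal M$.
\end{itemize}
\end{theorem}

Thus a block model can be distinguished from \emph{any} distribution whose matchings are larger by $3\epsilon N$. We prove Theorem~\ref{thm:main} from a pair of block models, so the worst-case exponent for such pairs is $2-2^{-\Theta(\sqrt{\log(1/\epsilon)})}$. We do not prove an upper bound for arbitrary graphs. In particular, Theorem~\ref{thm:upper} does not cover a growing number of types or blocks of bounded degree.

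\paragraph{Paper organization:}
Section~\ref{sec:tech} outlines the proofs. Sections~\ref{sec:prelim} and~\ref{sec:table} fix notation and parameters, and Section~\ref{sec:input} defines the input. Section~\ref{sec:level} analyzes one level of the construction. Section~\ref{sec:all} combines the levels and completes the lower bound. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.

\section{Our Techniques: Counting Cycles Inside Each Level}\label{sec:tech}

\subsection{Background on Existing Lower Bounds}

The construction of \cite{BRR23b} is a chain of $r$ layers. Each layer is a dense block, and consecutive layers are joined by much sparser \emph{special} edges. A few \emph{delusive} vertices prevent long random walks from revealing the layers. This hides the special edges from algorithms that only see trees, but cycles reveal which vertices share a layer.

To cope with cycles, \cite{BRR24} replaces the special edges by a sparser copy of the whole construction and recurses for $L$ levels. The matching gap is $r^{-\Theta(L)}$. Each level gains an additive $\Theta(\delta)$ in an exponent that must reach a constant, and the parameters are $L=4/\delta$ and $r=(10/\delta)^{L+1}$.

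We keep the chain, the delusive vertices, and the recursion. We also use the pseudo-edges of \cite{ABRR}, which account for negative answers to pair queries, and the dummy vertices of Parnas and Ron \cite{PR}. Our analysis is different and uses no lemma from these papers.

\subsection{Our Key Contribution: A Geometric Gain per Level}

Our main tool says that an algorithm that closes $X$ cycles in a level can locate only $O(X)$ special edges in the middle of the chain. Every other edge it sees is such an edge with tiny probability, independently. We prove this by a lazy simulation that samples the label of a vertex only when it is needed. Sampling works backwards until it meets a delusive vertex, in the spirit of coupling from the past \cite{PW}.

The point is that only cycles \emph{within the level} are charged. Suppose the large explored components of a level have $n^{1-a}$ vertices in total. They contain about $n^{2-2a}$ pairs, and so about $n^{1-2a}$ cycles. This roughly bounds the size of the large components one level down, so $a$ grows geometrically. After some losses we obtain a factor $4/3$ per level. Hence $L=O(\log(1/\delta))$ levels with $r=\mathrm{poly}(1/\delta)$ layers suffice.

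\subsection{Why Block Models Cannot Do Better}

A local algorithm finds a $(1-1/s)$-approximate matching at cost $\Delta^{\mathrm{poly}(s)}$. Collisions of random walks along many such matchings identify all but a $1/s$ fraction of a minimum vertex cover. We delete that part and repeat. Each round divides the matching size by $s$ and roughly doubles the exponent of the overhead. Taking $\log s$ and the number of rounds to be about $\sqrt{\log(1/\epsilon)}$ gives Theorem~\ref{thm:upper}. Collision tests for random walks go back to Goldreich and Ron \cite{GR}, and stacking preprocessed membership oracles follows \cite{BKS}.

\section{Preliminaries}\label{sec:prelim}

Asymptotics are for $N\to\infty$, and hidden constants may depend on $\delta$. We write \emph{whp} for probability $1-o(1)$, and $\Ot$ hides powers of $\log N$.

When a graph is built edge by edge, an edge is \emph{closing} if its endpoints were already connected. The number of closing edges is the cycle rank of the graph. It does not depend on the order, and it does not increase when passing to a subgraph.

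\begin{proposition}\label{prop:random}
Suppose a bipartite graph has $k=\Theta(N)$ vertices per side, and each pair is an edge independently with probability $\omega(1/N)$. Then whp it has a matching of size $k-o(N)$.
\end{proposition}
\begin{proof}
Fix $\gamma>0$. By a union bound, whp any two sets of size $\gamma N$ on opposite sides span an edge. Any maximal matching then has size at least $k-\gamma N$.
\end{proof}

\section{Table of Parameters}\label{sec:table}

The following parameters are used in Sections~\ref{sec:input}--\ref{sec:all}. We assume $\delta\le1/2$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|}
\hline
Parameter & Value & Meaning\\ \hline
$N$ & -- & Vertices on each side of the core\\
$L$ & $\lceil\log_{4/3}(2/\delta)\rceil+1$ & Number of levels\\
$\sigma_j,\ d_j$ & $\delta\,5^{-j},\ N^{\sigma_j}$ & Degree scale of level $j\le L+1$\\
$r,\ m$ & $\lceil 2/\sigma_L\rceil+1,\ 2r+1$ & Number of ranks and of layers\\
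$g$ & $(2m)^{-L}$ & Scale of the matching gap\\
$\beta$ & $g/(4r)$ & Probability of a delusive label\\
$\alpha$ & $(1-r\beta)/m$ & Probability of a layer\\ \hline
\end{tabular}
\end{center}

Note that $\beta\le 1/(2m)\le\alpha\le1/2$. As $\delta\to0$,
\begin{equation}\label{eq:g}
\log(1/g)=(1+o(1))\,\frac{1}{\log(4/3)}\Big(1+\frac{\log5}{\log(4/3)}\Big)\log^2(1/\delta)\le 15.9\log^2(1/\delta).
\end{equation}

\section{Input Distribution and its Characteristics}\label{sec:input}

We define two distributions $\yesdist$ and $\nodist$ of a bipartite \emph{core} graph. Most of the paper is devoted to the following lemma.

\begin{lemma}\label{lem:main}
For every deterministic algorithm making $O(N^{2-\delta})$ pair queries to the core, the distributions of its answers under $\yesdist$ and $\nodist$ have total variation distance $o(1)$.
\end{lemma}

\subsection{A Single Level}

The label set $\Lambda$ consists of the \emph{layers} $0,1,\dots,2r$, read modulo $m$, and the \emph{delusive labels} $*_1,\dots,*_r$. Layer $c$ has \emph{rank} $\min(c,m-c)$, and $*_k$ has rank $k$. The distribution $\pi$ gives probability $\alpha$ to each layer and $\beta$ to each delusive label.

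We define three matrices on $\Lambda\times\Lambda$. Rows correspond to left vertices and columns to right vertices. Row and column sums are always weighted by $\pi$.

\paragraph{Dense edges:} The matrix $A$ is symmetric, and row $0$ is zero. For distinct $x,y$ of positive rank, let $k$ be the smaller of their ranks. Set $A(x,y)=1$ if $*_k\in\{x,y\}$, and $A(x,y)=0$ otherwise. For $x\ne0$, choose $A(x,x)$ so that row $x$ sums to $1$. Then $1\le A(x,x)\le1/\beta$.

\paragraph{Special edges:} Set $B(c,c+1)=1$ for every layer $c$, and $B(*_k,*_k)=\alpha/\beta$ for every $k$. All other entries are zero. Every row and column sums to $\alpha$.

\paragraph{Cutting the middle:} The matrix $B'$ equals $B$ except for
\[
B'(r,r+1)=0,\qquad B'(r,*_r)=B'(*_r,r+1)=\alpha/\beta,\qquad B'(*_r,*_r)=\alpha/\beta-(\alpha/\beta)^2.
\]
Its rows and columns also sum to $\alpha$. It differs from $B$ only where both labels have rank $r$.

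\subsection{The Recursive Hierarchy}

Every vertex draws a type $t=(t_1,\dots,t_L)$ with independent coordinates distributed as $\pi$. For a left type $t$ and a right type $t'$, define $W_{L+1}=d_{L+1}$ and
\[
W_j(t,t')=d_j\,A(t_j,t'_j)+B(t_j,t'_j)\,W_{j+1}(t,t')\qquad(1\le j\le L).
\]
Level $1$ is the outermost. In $\yesdist$, each left--right pair is an edge independently with probability $W_1/N$.

A left vertex is \emph{$j$-central} if its first $j-1$ labels equal $r$. A right vertex is $j$-central if they equal $r+1$. The distribution $\nodist$ is the same as $\yesdist$, except that pairs of $L$-central vertices use $B'$ instead of $B$ in $W_L$.

\begin{observation}\label{obs:W}
For large $N$, the following hold in both distributions.
\begin{itemize}
\item[(i)] $0\le W_j\le2d_j/\beta$.
\item[(ii)] $W_1=W_j$ on pairs of $j$-central vertices.
\item[(iii)] If $u$ is $j$-central and $v$ is not, then their edge probability does not depend on the $j$-th label of $u$.
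\end{itemize}
\end{observation}
\begin{proof}
Part (i) follows from $d_{j+1}=o(d_j)$, since the only negative entry of $B'$ is at a position where $A\ge1$. Part (ii) follows from $A(r,r+1)=0$ and $B(r,r+1)=1$. Part (iii) holds because $B(r,r+1)$ is the only nonzero entry of $B$ in its row and in its column.
\end{proof}

\begin{lemma}\label{lem:gap}
Whp the core has $\mu\ge(1-o(1))N$ under $\yesdist$, and $\mu\le(1-g/2+o(1))N$ under $\nodist$.
\end{lemma}
\begin{proof}
For a type $t$, let $t^+$ be obtained by adding one to each layer and keeping each delusive label. This is a probability-preserving bijection, and $W_1(t,t^+)\ge d_{L+1}$ in $\yesdist$. Apply Proposition~\ref{prop:random} to each pair $(t,t^+)$.

For $\nodist$, let $I$ contain the following vertices:
\begin{itemize}
\item left vertices whose first label other than $r$, if there is one, lies in $\{0,\dots,r-1\}$;
\item right vertices whose first label other than $r+1$, if there is one, lies in $\{r+2,\dots,2r,0\}$.
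\end{itemize}
On $\{0,\dots,r\}\times\{r+1,\dots,2r,0\}$, the matrices $A$ and $B'$ vanish, and $B$ vanishes except at $(r,r+1)$. Going through the levels in order shows that $I$ is independent. Since $2r\alpha=1-\alpha-r\beta$,
\[
\frac{\E|I|}{N}=2r\alpha\,\frac{1-\alpha^L}{1-\alpha}+2\alpha^L\ge1+\alpha^L-2r\beta\ge1+g/2.
\]
The size of $I$ is concentrated, and its complement is a vertex cover.
\end{proof}

\subsection{Adding Dummy Vertices}

Let $b=\lceil24/g\rceil$, and assume that $b$ divides $N$. Split each side of the core into fixed groups of size $b$. For each group $\Gamma$, add a dummy vertex $a_\Gamma$ on the same side. For each left group $\Gamma$ and right group $\Gamma'$, proceed as follows.
\begin{itemize}
\item If exactly one core edge $uv$ has $u\in\Gamma$ and $v\in\Gamma'$, keep it and add $a_\Gamma a_{\Gamma'}$. Join $a_{\Gamma'}$ to $\Gamma\setminus\{u\}$, and join $a_\Gamma$ to $\Gamma'\setminus\{v\}$.
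\item Otherwise, delete all core edges between the two groups. Join $a_{\Gamma'}$ to $\Gamma$, and join $a_\Gamma$ to $\Gamma'$.
\end{itemize}
Finally, add $2N/b$ \emph{universal} vertices to each side, adjacent to the whole opposite side. The resulting graph $G$ has $n=2N(1+3/b)$ vertices.

In either case above, each core vertex of the two groups gets one neighbor and each of the two dummies gets $b$. So all degrees are fixed in advance. Order the adjacency lists by groups, with universal vertices last. Then every list or pair query to $G$ can be answered with at most $b^2$ pair queries to the core.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expected number of deleted core edges is $O(d_1^2)=o(N)$. So under $\yesdist$, whp some matching of the remaining core misses only $o(N)$ core vertices. Match these vertices and the group dummies to universal vertices, and match the remaining universal vertices to each other. This gives a perfect matching.

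Under $\nodist$, whp $\mu(G)\le(1-g/2+o(1))N+6N/b\le n/2-gn/7$. By \eqref{eq:g}, we have $g\ge24\epsilon$ for small $\epsilon$, so $\mu(G)\le n/2-3\epsilon n$.

An algorithm as in the theorem therefore distinguishes the two cases with constant advantage, and it still does so for some fixing of its coins. By Lemma~\ref{lem:main}, it cannot make only $O(n^{2-\delta})$ queries. Other values of $n$ are handled by adding $O(1)$ isolated edges, and one isolated vertex if $n$ is odd.
\end{proof}

\section{Few Cycles Expose Few Special Edges}\label{sec:level}

We isolate one level as a game. Fix $p=o(1)$ and $\widetilde B\in\{B,B'\}$. For $0\le w\le p$, let
\[
q_w(x,y)=\tfrac\beta4\big(A(x,y)+w\widetilde B(x,y)\big)\in[0,\tfrac12].
\]
Let $\Lambda_k$ be the set of labels of rank at least $k$, and let $\pi_k$ be $\pi$ conditioned on $\Lambda_k$.

\begin{definition}[Game $k$]
For $0\le k\le r$, a randomized player adaptively performs the following operations until it halts.
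\begin{itemize}
\item \emph{Create} a left or right vertex $v$. It gets an independent hidden label $x_v\sim\pi_k$.
\item \emph{Link} a left vertex $u$ and a right vertex $v$, with a parameter $w\in[0,p]$. The answer is $1$ with probability $q_w(x_u,x_v)$, using fresh randomness, and $0$ otherwise.
\item \emph{Probe} a vertex $v$. The answer is $x_v$ if $x_v$ has rank $k$, and ``higher'' otherwise.
\end{itemize}
The \emph{transcript} consists of the player's coins, operations, and answers. The links, whatever their answers, form a multigraph. A \emph{$(Q,P,X)$-player} makes, in expectation when $\widetilde B=B$, at most $Q$ links, $P$ probes, and $X$ closing links.
\end{definition}

\begin{definition}[Exposure]
Let $\widetilde B=B$. A link is \emph{central} if its answer is $1$ and its labels are $(r,r+1)$. A player has \emph{exposure at most $M$} if its run can be coupled with i.i.d.\ $\mathrm{Bernoulli}(2p)$ variables $\xi_1,\xi_2,\dots$ that are independent of the transcript, so that
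\[
\E\,\big|\{i:\text{the $i$-th link is central and }\xi_i=0\}\big|\le M.
\]
\end{definition}

\begin{lemma}\label{lem:level}
For every $(Q,0,X)$-player of Game $0$, the following hold with $M=O(X+p^{r-1}Q)$.
\begin{itemize}
\item[(i)] Its exposure is at most $M$.
\item[(ii)] Its transcripts for $\widetilde B=B$ and $\widetilde B=B'$ have total variation distance at most $M$.
\end{itemize}
\end{lemma}

The proof passes from Game $0$ to Game $r$ through a sequence of simulations.

\begin{definition}[Simulation]\label{def:sim}
A player $\cS$ \emph{simulates} a player $\cP$, possibly of another game, if it runs $\cP$, answers its operations, and has the following two properties.

First, the strategy of $\cS$ does not depend on $\widetilde B$. For both choices of $\widetilde B$, the vertices of $\cP$ can be labeled at the end, using the run of $\cS$ and fresh randomness. The transcript of $\cP$ and these labels have the same joint law as in a true run.

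Second, the transcript of $\cS$ sorts the links of $\cP$ into three kinds.
\begin{itemize}
\item \emph{Copied} links correspond injectively to links of $\cS$ with the same answers and labels.
\item \emph{Harmless} links have an endpoint of rank less than $r$.
\item \emph{Pending} links. When $\widetilde B=B$, the fresh randomness includes an independent $\mathrm{Bernoulli}(2p)$ coin for each of them, and a pending link is central only if its coin is $1$.
\end{itemize}
\end{definition}

\begin{observation}\label{obs:transfer}
If $\cS$ simulates $\cP$ and has exposure at most $M$, then so does $\cP$.
\end{observation}
\begin{proof}
Give each copied link the variable $\xi_i$ of its copy, each pending link its coin, and all other indices new coins. Given the transcript of $\cS$, these variables are i.i.d. That transcript determines the transcript of $\cP$.
\end{proof}

\subsection{Removing the Lowest Rank}

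\begin{lemma}\label{lem:descend}
For $0\le k<r$, any $(Q,P,X)$-player of Game $k$ can be simulated by a $(Q,pQ,X)$-player of Game $k+1$. Here $P$ may be infinite.
\end{lemma}
\begin{proof}
When the player creates a vertex, the simulator decides with the correct probability whether it has rank $k$. If so, it samples the label itself. If not, it creates a vertex in Game $k+1$. It can now answer all probes, and all links between two vertices of rank $k$. It copies links between two vertices of higher rank.

Consider a link between a left vertex with known label $x$ of rank $k$ and a right vertex $v$ of higher rank; the other orientation is symmetric. On $\Lambda_{k+1}$, the function $A(x,\cdot)$ is a constant $a$. The function $\widetilde B(x,\cdot)=B(x,\cdot)$ is either zero there or the indicator of one label of rank $k+1$. With probability $\beta a/4$, the simulator answers $1$. With probability $\beta w/4\le p$, it probes $v$ and answers $B(x,x_v)$. Otherwise it answers $0$.

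All answers have the correct law, and every link that is not copied is harmless.
\end{proof}

\subsection{Most Links Never Have to Be Made}

\begin{lemma}\label{lem:lazy}
For $1\le k<r$, any $(Q,P,X)$-player $\cP$ of Game $k$ can be simulated by an $(O(P+pQ+X),\infty,X)$-player $\cS$ of the same game.
\end{lemma}

\begin{proof}
\textbf{Making the answers regular.}
Restrict all matrices to $\Lambda_k\times\Lambda_k$. Every row and column of $A$ now sums to $1-(k-1)\beta$. Every row and column of $\widetilde B$ sums to $\alpha$, except row $m-k$ and column $k$, which are zero. Let $E$ be zero except for
\[
E(m-k,*_k)=E(*_k,k)=\alpha/\beta,\qquad E(*_k,*_k)=-(\alpha/\beta)^2.
\]
Then all rows and columns of $\widetilde B+E$ sum to $\alpha$. Put $\eta=p(\alpha/\beta)^2$ and
\[
\bar q_w=q_w+\frac{\beta w}4E,\qquad \hat q_w=q_w-\frac{1-\eta}{\eta}\cdot\frac{\beta w}4E,
\qquad\text{so that}\qquad q_w=(1-\eta)\bar q_w+\eta\hat q_w.
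\]
Wherever $E\neq0$, both labels have rank $k$ and $q_w\ge\beta/4$. Hence $\hat q_w\in[0,1]$ and $\bar q_w\in[0,2/3]$ for large $N$. Also $\bar q_w\ge\beta/8$ in row $*_k$ and in column $*_k$. All rows and columns of $\bar q_w$ have the same $\pi_k$-average $z_w\in[\beta/8,2/3]$, which does not depend on $\widetilde B$.

For a link $e$ with parameter $w$, set $(\psi_e,z_e)=(\bar q_w,z_w)$ if its answer is $1$, and $(\psi_e,z_e)=(1-\bar q_w,1-z_w)$ otherwise. Define a Markov kernel from the label $x$ of either endpoint to the label $y$ of the other by
\[
K_e(x,y)=\pi_k(y)\,\psi_e(x,y)/z_e,
\]
where the arguments of $\psi_e$ are put in left--right order. We have $K_e(x,*_k)\ge\gamma:=\beta^2/8$. So a step of $K_e$ can be taken by tossing a coin of bias $\gamma$: on heads output $*_k$, and on tails use a residual kernel $K'_e$. The value $K_e(x,*_k)$ is the same for all $x$ of rank above $k$ and for both choices of $\widetilde B$. A probe therefore determines it.

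\medskip\noindent\textbf{Three procedures.}
The simulator probes every vertex it creates. This lets it do the following.
\begin{enumerate}
\item It can obtain a vertex with label $*_k$, by creating vertices until one appears.
\item It can link two of its vertices according to $\bar q_w$ or $\hat q_w$. If both have rank $k$, it tosses its own coin. Otherwise it makes an ordinary link.
\item Given its vertex $v$ and a link $e$ of $\cP$, it can obtain a vertex $u$ with $x_u\sim K'_e(x_v,\cdot)$. It creates $u$ and links it to $v$ according to $\bar q_w$. It rejects $u$ if the answer differs from that of $e$. If $x_u=*_k$, it also rejects with probability $\gamma/K_e(x_v,*_k)$. It repeats until it accepts.
\end{enumerate}
A trial of the third procedure accepts a label $y$ with probability $z_e(1-\gamma)K'_e(x_v,y)$. So the output has the right law, and the expected number of trials is $O(1)$.

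\medskip\noindent\textbf{The state.}
Some vertices of $\cP$ are \emph{realized}, meaning that they are identified with vertices of $\cS$. We maintain two invariants:
\begin{itemize}
\item the pending links form a forest, and each tree has at most one realized vertex;
\item every other link has a realized endpoint.
\end{itemize}
The \emph{state} is the history of $\cS$ together with its hidden labels. A \emph{completion} of the state labels the vertices of $\cP$ as follows, independently in each tree. Root the tree at its realized vertex, whose label is given, and propagate labels downwards using the kernels $K_e$. If there is no realized vertex, start from any root with a label drawn from $\pi_k$. In that case a labeling has probability $\prod_v\pi_k(x_v)\prod_e(\psi_e/z_e)$, so the root does not matter.

\medskip\noindent\textbf{Realizing a vertex $v$.}
If the tree of $v$ has no realized vertex, $\cS$ creates a new vertex for $v$. Otherwise, let $v=v_0,v_1,\dots,v_h$ be the path to the root. Toss the $\gamma$-coins of the links $v_0v_1,v_1v_2,\dots$ until the first heads. If it occurs on $v_iv_{i+1}$, realize $v_i$ by procedure 1. If there is no heads, let $i=h$. Then realize $v_{i-1},\dots,v_0$ in this order by procedure 3. The links whose coins were tossed stop being pending.

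This carries out part of the sampling of a completion. After heads, the label of $v_i$ does not depend on that of $v_{i+1}$, so the link between them can be dropped. Hence realizing $v$ and then completing has the same law as completing directly. The invariants are preserved, and $O(1)$ links are made in expectation.

\medskip\noindent\textbf{Answering $\cP$.}
A new vertex of $\cP$ is left unrealized. For a probe, $\cS$ realizes the vertex and answers. Call a link $uv$ \emph{free} if it joins two components of the link graph of $\cP$, and one of them, say that of $u$, has no realized vertex. By the invariants, that component is a pending tree.
\begin{itemize}
\item If the link is not free, $\cS$ realizes $u$ and $v$ and copies the link.
\item If it is free, $\cS$ \emph{flags} it with probability $\eta$. For a flagged link, $\cS$ realizes $u$ and $v$ and links them according to $\hat q_w$.
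\item For a free link that is not flagged, $\cS$ answers $1$ with probability $z_w$ and makes the link pending.
\end{itemize}

Fix a state and an operation. We claim that processing the operation and then completing gives the same joint law of answer and labels as completing and then applying the true operation. Since $q_w=(1-\eta)\bar q_w+\eta\hat q_w$, only the last case needs an argument, and there we compare with an answer drawn from $\bar q_w$.

In a completion, $x_u\sim\pi_k$ is independent of all labels outside the tree of $u$. Whatever those labels are, the answer is thus $1$ with probability $z_w$. Given them and the answer, $x_u\sim K_e(x_v,\cdot)$, and the rest of the tree is propagated from $u$. This is exactly the completion of the new state. By induction on the operations, the first property of Definition~\ref{def:sim} holds.

A link that is not pending at the end is either copied or has an endpoint of rank $k<r$. Now let $\widetilde B=B$, and consider a pending link with answer $1$. Given the label of its upper endpoint, it becomes central with probability at most $\bar q_w(r,r+1)/z_w\le2p$. Generating the completion from the roots downwards gives the required coins.

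\medskip\noindent\textbf{The cost.}
Vertices are realized only at probes, flagged links, closing links, and links that merge two components which both contain realized vertices. Consider the number of components that contain a realized vertex. It rises, by at most one, only at operations of the first three kinds, and it falls at each operation of the fourth kind. So the expected number of all these operations is at most $2(P+\eta Q+X)$. Each costs $O(1)$ links in expectation.

Finally, rejected vertices have degree at most one. After deleting them, the link graph of $\cS$ is a subgraph of that of $\cP$. So $\cS$ makes no more closing links than $\cP$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Lemma~\ref{lem:descend} gives a $(Q_1,pQ_1,X)$-player of Game $1$ with $Q_1=Q$. Applying Lemma~\ref{lem:lazy} and then Lemma~\ref{lem:descend} turns a $(Q_k,pQ_k,X)$-player of Game $k$ into a $(Q_{k+1},pQ_{k+1},X)$-player of Game $k+1$, with $Q_{k+1}=O(pQ_k+X)$. We end with a player of Game $r$ that makes $Q_r=O(X+p^{r-1}Q)$ links in expectation.

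Its exposure is trivially at most $Q_r$, so Observation~\ref{obs:transfer} gives (i). Its runs for $B$ and $B'$ can be coupled to agree until its first link, and it makes a link with probability at most $Q_r$. This gives (ii).
\end{proof}

\section{Indistinguishability of the \textsf{YES} and \textsf{NO} Distributions}\label{sec:all}

Fix an algorithm as in Lemma~\ref{lem:main}. We may assume that it queries distinct left--right pairs. Unless stated otherwise, the input is drawn from $\yesdist$.

Generate the core from independent uniform variables $\omega_e\in[0,1]$, making $e$ an edge if $\omega_e\le W_1/N$. Let $\lambda_j=4d_j/\beta$, and let $H_j$ be the graph of pairs with $\omega_e\le\lambda_j/N$. These are the pseudo-edges of level $j$. Whp each $H_j$ has maximum degree at most $2\lambda_j$.

Let $F_j$ be the graph of \emph{queried} pairs of $H_j$ whose endpoints are both $j$-central. Then $F_1\supseteq F_2\supseteq\cdots$. Each query lies in $H_1$ with probability $\lambda_1/N$, so whp $F_1$ has at most
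\[
Q:=N^{1-4\delta/5}\log N
\]
edges. Our potential $\Phi_j$ is the sum of $|C|^2$ over the components $C$ of $F_j$ with at least two vertices.

\subsection{Each Level Is an Instance of the Game}

\begin{lemma}\label{lem:game}
For $j\le L$, the run of the algorithm can be generated by a player of Game $0$ with $\widetilde B=B$ and $p=2d_{j+1}/(\beta d_j)$. The player makes no probes, and its links are the edges of $F_j$. For $j=L$, the same player with $\widetilde B=B'$ generates the run under $\nodist$.
\end{lemma}
\begin{proof}
The player samples all labels except the $j$-th labels of $j$-central vertices. For each $j$-central vertex it creates a game vertex, whose hidden label is the missing one. By Observation~\ref{obs:W}(iii), it can answer every query that has an endpoint that is not $j$-central.

For any other query, it decides with probability $\lambda_j/N$ that the pair lies in $H_j$. If not, it reports a non-edge. If so, it makes a link with $w=W_{j+1}/d_j\le p$ and reports the answer. The edge probability is $(\lambda_j/N)q_w=W_j/N$, as required.
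\end{proof}

Since $p=O(N^{-4\sigma_j/5})$ and $r-1\ge2/\sigma_L$, at every level we have
\begin{equation}\label{eq:tiny}
p^{r-1}Q=O(N^{-3/5}).
\end{equation}

\subsection{Small Components Close Few Cycles}

\begin{lemma}\label{lem:cycles}
Let $S$ be a fixed number. If whp $\Phi_j\le S$, then whp $F_j$ has at most $(S\lambda_j/N)\log N$ closing edges.
\end{lemma}
\begin{proof}
Call a query \emph{risky} if its endpoints are already connected in the current $F_j$. There are at most $\Phi_j$ risky queries. Given the types and the variables $\omega_e$ of earlier queries, each lies in $H_j$ with probability $\lambda_j/N$. Apply Markov's inequality to the first $S$ risky queries.
\end{proof}

\subsection{Few Cycles Result in Small Inner Components}

\begin{lemma}\label{lem:components}
Let $j<L$ and $X\ge N^{-1/2}$. If whp $F_j$ has at most $X$ closing edges, then whp $\Phi_{j+1}=\Ot(Q+X^{4/3}Q^{2/3})$.
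\end{lemma}
\begin{proof}
Stop the player of Lemma~\ref{lem:game} just before it would exceed $Q$ links or $X$ closing links. Whp this changes nothing, so we analyze the stopped run. Take the variables $\xi_i$ from Lemma~\ref{lem:level}(i). Let $E^*$ consist of the closing links and the central links with $\xi_i=0$. By \eqref{eq:tiny}, $\E|E^*|=O(X)$, so whp $|E^*|=\Ot(X)$.

An edge of $F_{j+1}$ is either a central link or a link with answer $0$ that lies in $H_{j+1}$. Given the types and the transcript, the variables $\omega_e$ of links with answer $0$ are independent and uniform on $(W_j/N,\lambda_j/N]$. As $W_j\le\lambda_j/2$, each such link lies in $H_{j+1}$ with probability at most $2\lambda_{j+1}/\lambda_j\le p$. We may therefore generate these events from new independent $\mathrm{Bernoulli}(p)$ coins $\xi'_i$, so that the $i$-th event requires $\xi'_i=1$.

Call the $i$-th link \emph{open} if $\xi_i=1$ or $\xi'_i=1$. Given the transcript, links are open independently with probability at most $3p$. Every edge of $F':=F_{j+1}\setminus E^*$ is open.

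The links that are not closing form a forest on at most $2Q$ vertices, determined by the transcript. Root each of its trees, and view $F'$ as a spanning subforest. Whp $F'$ has maximum degree at most $D:=2\lambda_{j+1}$. A component of $F'$ of height $a\ge1$ then has at most $(2D)^a$ vertices. It also contains a vertex whose first $a$ links towards the root are open. Hence
\[
\sum_{C\text{ component of }F'}|C|^3\le2Q+\sum_v\sum_{a\ge1}(2D)^{3a}\cdot\mathbf 1[\text{the first $a$ links above $v$ are open}].
\]
Since $pD^3=O(d_{j+1}^4/d_j)=o(1)$, the right side has expectation $O(Q)$. So whp $\sum_C|C|^3=\Ot(Q)$.

The components of $F_{j+1}$ that avoid $E^*$ are components of $F'$, and they contribute $\Ot(Q)$ to $\Phi_{j+1}$. The others are covered by at most $2|E^*|$ components of $F'$. By H\"older's inequality, their total size is at most $(2|E^*|)^{2/3}(\sum_C|C|^3)^{1/3}$. They contribute at most the square of this quantity.
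\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $a_j=(4/3)^{j-1}\delta$. We show by induction that whp $\Phi_j=\Ot(Q+N^{2-a_j})$. For $j=1$, we have $\Phi_1\le(2Q)^2=O(N^{2-\delta})$.

Given the claim for $j$, Lemma~\ref{lem:cycles} and $\lambda_j=O(N^{\delta/5})$ bound the number of closing edges of $F_j$ by
\[
X_j=\Ot\big(N^{-3\delta/5}+N^{1+\delta/5-a_j}\big).
\]
For $j<L$, Lemma~\ref{lem:components} then gives
\[
\Phi_{j+1}=\Ot\big(Q+N^{\frac43(1+\delta/5-a_j)+\frac23(1-4\delta/5)}\big)=\Ot\big(Q+N^{2-a_{j+1}}\big).
\]

Since $a_L\ge2$, we have $X_L=o(1)$, so whp $F_L$ is a forest. Take the player of Lemma~\ref{lem:game} for $j=L$. Stop it just before it would exceed $Q$ links or make a closing link. By Lemma~\ref{lem:level}(ii) and \eqref{eq:tiny}, its transcripts under the two distributions are at distance $o(1)$. It stops early with probability $o(1)$ under $\yesdist$, and hence also under $\nodist$. The lemma follows.
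\end{proof}

\section{Optimality for Block Models}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}. Its notation is independent of Sections~\ref{sec:table}--\ref{sec:all}, and $\delta$ is as in that theorem.

\begin{definition}[Block Model]\label{def:block}
A block model has a fixed finite set $T$ of left and right types, with fixed probabilities $\pi(t)>0$ that sum to one on each side. Each of the $N$ vertices on a side independently draws a type $t_v$. A left--right pair with types $(t,t')$ is an edge independently with probability $\theta_N(t,t')$. For each $(t,t')$, this is either identically zero or $\Theta(N^{\sigma(t,t')-1})$ for a fixed \emph{exponent} $\sigma(t,t')\in(0,1]$.
\end{definition}

Both $\yesdist$ and $\nodist$ are block models. Below, constants may depend on the model, except those in exponents of $N$. We use the following local algorithm, which is a truncation of the algorithm of \cite{YYI}.

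\begin{proposition}[{\cite[Theorem 8.2]{FPV}}]\label{prop:lca}
For $s\ge2$ and graphs of maximum degree $\Delta$, there is a randomized local algorithm that gives consistent access to a matching of expected size at least $(1-1/s)\mu$. It finds the partner of any vertex by reading the neighborhoods of $(\Delta+s)^{O(s^2)}$ vertices.
\end{proposition}

We condition on the types, and assume that type $t$ has $N_t=(\pi(t)+o(1))N$ vertices. For $U\subseteq T$, let $G[U]$ be the subgraph induced by vertices with types in $U$. Let $\tau(U)$ be the minimum $\pi$-weight of a vertex cover of the graph on $U$ whose edges are the pairs with $\theta_N\ne0$.

By duality, $\tau(U)$ is also the value of a fractional matching on $U$ with capacities $\pi$. Splitting the types accordingly and applying Proposition~\ref{prop:random} shows that whp $\mu(G[U])=(\tau(U)+o(1))N$. This remains true after subsampling, as long as all exponents stay positive.

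Call $R\subseteq U$ \emph{safe} if it lies in a minimum-weight cover of $U$. In that case
\begin{equation}\label{eq:safe}
\tau(U\setminus R)=\tau(U)-\pi(R).
\end{equation}
The algorithm repeatedly deletes safe sets. We first describe it with $O(\log\log N)$ bits of advice that depend on the types.

\subsection{Sampling Many Matchings}

Let $\sigma_{\min}$ be the smallest exponent of the model, and let $\rho=\min(\delta,\sigma_{\min})/3$. Fix $U$, a number $K=O(N^\rho)$, and a probability $\varphi\le1/K$. Independently for each pair of vertices, give it at most one of $K$ colors, each with probability $\varphi$. Let $G_i$ consist of the edges of $G[U]$ of color $i$.

Let $M_i$ be a matching of $G_i$ given by a fixed local rule. We run the rule with fresh coins and with freshly and randomly permuted vertex names. We assume that it reads at most $N^{1/10}$ neighborhoods per call. We also assume $K\theta^*\le N^{-9/10}$, where $\theta^*$ is the maximum of $\varphi\theta_N$ on $U$.

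Let $P(t,t')$ be the probability that $M_1$ matches a given vertex of type $t$ to some vertex of type $t'$. By symmetry, that partner is uniform within its type. The matrix $P$ is substochastic, and $N_tP(t,t')=N_{t'}P(t',t)$.

\begin{lemma}\label{lem:fresh}
Condition on $G_1,M_1,\dots,G_{i-1},M_{i-1}$, and suppose that the union of these graphs has maximum degree at most $2N^{1/10}$. Then for every $v$, the law of its partner $M_i(v)$ is within total variation distance $N^{-1/2}$ of the unconditional law of $M_1(v)$.
\end{lemma}
\begin{proof}
The edges of $G_i$ are still independent. A pair that is an edge of an earlier graph has probability zero. Any other pair has probability $\varphi\theta_N/(1-(i-1)\varphi\theta_N)$, which is within $2K\theta^{*2}$ of $\varphi\theta_N$. Couple $G_i$ with a fresh copy of $G_1$, one pair at a time as the rule reads them. The rule sees a difference with probability at most $N^{1/10}(2N^{1/10}\theta^*+2NK\theta^{*2})\le N^{-1/2}$.
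\end{proof}

The degree assumption fails with probability $N^{-\omega(1)}$, so we ignore this event.

\subsection{Learning a Safe Set from Collisions}

\begin{lemma}\label{lem:learn}
Fix a constant $\eta>0$, and let $K$ be a sufficiently large constant multiple of $N^\rho$. There is a safe set $R\subseteq U$, determined by the types, such that $P(t,t')\le\eta$ for all $t,t'\in U\setminus R$. Moreover, with advice, whp the following holds.

If a partner query to any $M_i$ costs $N^{1+c}$ pair queries, where $0\le c\le1/10$, then after $O(N^{2-\delta})$ queries of preprocessing we can decide whether $t_v\in R$, for any vertex $v$ of $G[U]$, with $\Ot(N^{1+2c+\delta})$ queries. If the $M_i$ are known explicitly, no queries are needed.
\end{lemma}

\begin{proof}
\textbf{Walks mix within types.}
Split the matchings into batches of size $\lceil N^\rho\rceil$. In step $h$, a \emph{walk} follows a uniformly random matching of batch $h$, and it dies if its current vertex is unmatched. The transition matrix $S_h$ of this step is symmetric and substochastic.

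Let $f\ge0$ be a function determined by earlier batches, and let $\bar f(t)$ be its average on type $t$. By Lemma~\ref{lem:fresh} and Azuma's inequality, with probability $1-N^{-\omega(1)}$,
\begin{equation}\label{eq:azuma}
(S_hf)(v)=\sum_tP(t_v,t)\bar f(t)\pm N^{-\rho/3}\|f\|_\infty\qquad\text{for all }v.
\end{equation}
Let $f_h=S_hf_{h-1}$ be the distribution after $h$ steps of a walk from $u$. As $\bar f_{h-1}=O(1/N)$, equation \eqref{eq:azuma} gives $\|f_h\|_\infty=O(1/N+N^{-h\rho/3})$. Applied to indicators of types, \eqref{eq:azuma} shows that $f_h$ gives mass $P^h(t_u,t)\pm o(1)$ to type $t$. Put $h_0=\lceil3/\rho\rceil+1$. One more application of \eqref{eq:azuma}, together with reversibility, gives
\[
f_h(v)=P^h(t_u,t_v)/N_{t_v}\pm o(1/N)
\]
for each fixed $h\ge h_0$. Whp this holds for all $u$ and $v$.

\medskip\noindent\textbf{Estimating a row of $P$.}
The advice names one \emph{seed} of each type among the first $\log N$ vertices of its side. Whp such seeds exist. By the last display, an $h$-step walk from $v$ and an independent $h_0$-step walk from the seed of type $t$ end at the same vertex with probability $P^{h+h_0}(t_v,t)/N_t\pm o(1/N)$.

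For each seed, store the endpoints of $N_1=N^{1-\delta-c}$ walks in a table. Whp no vertex appears more than $\log N$ times. By Hoeffding's inequality, whp for every $v$, the expected number of table entries equal to the endpoint of a walk from $v$ is $N_1P^{h+h_0}(t_v,t)/N_t\pm o(N_1/N)$. By a Chernoff bound, $(N/N_1)\log^3N$ walks from $v$ estimate this number within $o(N_1/N)$, with failure probability $N^{-\omega(1)}$. Within the stated costs, we thus learn $P^h(t_v,t)\pm o(1)$ for any fixed $h\ge2h_0$.

The polynomials $z(1-(1-z^2)^k)^{h_0}$ are divisible by $z^{2h_0}$, and they converge uniformly to $z$ on $[-1,1]$ as $k\to\infty$. The matrix $P$ is a self-adjoint contraction for the weights $N_t$, whose ratios are bounded. So a fixed linear combination of our estimates gives the row $P(t_v,\cdot)$ to any desired constant accuracy.

\medskip\noindent\textbf{The set $R$.}
The advice names the complement $I$ of a minimum-weight cover of $U$. Let
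\[
\mathrm{dist}(t)=\min_{i\in I}\|P(t,\cdot)-P(i,\cdot)\|_\infty .
\]
Let $\kappa$ be a constant bounding all ratios $N_t/N_{t'}$, and put $\eta'=\eta/(\kappa+1)$. Among the $|T|+1$ positive multiples of $\eta'/(|T|+1)$ up to $\eta'$, some value $\vartheta$ is at distance at least $\eta'/(2|T|+2)$ from every $\mathrm{dist}(t)$. The advice names $\vartheta$. Define $R=\{t\in U:\mathrm{dist}(t)>\vartheta\}$. Comparing the estimated row of $v$ with those of the seeds decides whether $t_v\in R$.

The set $R$ avoids $I$, so it is safe. If $t,t'\notin R$, choose $i,i'\in I$ whose rows are within $\eta'$ of theirs. Since $I$ is independent, $P(i,i')=0$. Hence $P(t,i')\le\eta'$, so $P(i',t)\le\kappa\eta'$, and so $P(t',t)\le(\kappa+1)\eta'=\eta$.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Start with $U=T$. Every set $U$ below is determined by the types. So each round can be analyzed on its own, and we take a union bound over the $O(1)$ rounds.

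\medskip\noindent\textbf{Reducing the degree.}
Suppose that the largest exponent $\sigma$ within $U$ exceeds $2\delta$. Take $\varphi=N^{-\sigma}$, and let $M_i$ consist of the isolated edges of $G_i$. Only $O(N^{2+\rho-\sigma})=O(N^{2-\delta})$ pairs are colored, and we query all of them. Each $G_i$ has bounded expected degrees, so $P(t,t')=\Omega(1)$ for a pair with exponent $\sigma$.

For a small enough $\eta$, Lemma~\ref{lem:learn} therefore yields a nonempty safe set and identifies all its vertices. Delete it and repeat. After at most $|T|$ rounds we explicitly know the set $V_0$ of remaining vertices. Whp it induces maximum degree at most $\Delta:=N^{3\delta}$.

\medskip\noindent\textbf{Shrinking the cover.}
Let $\ell=\lceil\sqrt{\log(4/\epsilon)}\rceil$ and $s=2^\ell$. We run $\ell$ further rounds. In each, take $\varphi=N^{-\sigma_{\min}/2}$ and $\eta=\epsilon/(16|T|)$. Obtain $M_i$ from Proposition~\ref{prop:lca}, ignoring any vertex of degree above $\Delta$. Then $\E|M_1|\ge((1-1/s)\tau(U)-o(1))N$.

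On the other hand, the set $R$ of Lemma~\ref{lem:learn} satisfies $\E|M_1|\le(\pi(R)+\eta|T|+o(1))N$. By \eqref{eq:safe}, deleting it leaves
\[
\tau(U\setminus R)\le\tau(U)/s+\epsilon/16+o(1).
\]
Since $\tau(T)\le1$ and $s^\ell\ge4/\epsilon$, the final set has $\tau(U)\le\epsilon/2$.

Suppose that testing whether $t_v\in U$ costs $N^{1+c}$ queries, where initially $c=0$. To read a neighborhood in $G_i$, we query one row of the adjacency matrix and test at most $\Delta$ neighbors in $V_0$. So a partner query costs $N^{1+c+O(s^2\delta)}$, and Lemma~\ref{lem:learn} replaces $c$ by $2c+O(s^2\delta)$. Throughout, $c=O(8^\ell\delta)$, with an absolute constant. This tends to zero with $\epsilon$, so all the bounds of $1/10$ assumed above hold.

\medskip\noindent\textbf{Removing the advice.}
There are only polylogarithmically many advice strings, and we try them all. For each one, we abort if preprocessing exceeds its query budget, and assign that string the value $N$. Otherwise we fix the coins of the final membership test separately for each vertex, and let the test reject if it exceeds its budget. Let $V'$ be the set of accepted vertices of $V_0$ that have at most $\Delta$ neighbors in $V_0$.

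For any input and any advice, $G[V']$ has maximum degree at most $\Delta$, and its neighborhoods can be read with $N^{1+O(8^\ell\delta)}$ queries. Let $M$ be the matching of $G[V']$ from Proposition~\ref{prop:lca} with $s=2$. Then
\[
Y:=(2N-|V'|)+2\,\E|M|\ \ge\ (2N-|V'|)+\mu(G[V'])\ \ge\ \mu(G).
\]
We estimate $Y$ within $\epsilon N/4$ from $\log^2N$ random vertices, each with fresh coins for $M$. The output is the smallest value over all advice strings. This proves (i).

If $G$ is drawn from the model and the advice is correct, then whp $G[V']=G[U]$. By \eqref{eq:safe},
\[
Y\le\big(\tau(T)-\tau(U)+2\tau(U)+o(1)\big)N\le\mu(G)+(\epsilon/2+o(1))N.
\]
This proves (ii).
\end{proof}

\begin{thebibliography}{ABRR25}
\bibitem[ABRR25]{ABRR} A.~Azarmehr, S.~Behnezhad, M.~Roghani, and A.~Rubinstein. Tight pair query lower bounds for matching and earth mover's distance. FOCS 2025. arXiv:2510.16351.
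\bibitem[Beh21]{Beh} S.~Behnezhad. Time-optimal sublinear algorithms for matching and vertex cover. FOCS 2021.
\bibitem[BKS23]{BKS} S.~Bhattacharya, P.~Kiss, and T.~Saranurak. Dynamic $(1+\epsilon)$-approximate matching size in truly sublinear update time. FOCS 2023. arXiv:2302.05030.
\bibitem[BRR23a]{BRR23a} S.~Behnezhad, M.~Roghani, and A.~Rubinstein. Sublinear time algorithms and complexity of approximate maximum matching. STOC 2023.
\bibitem[BRR23b]{BRR23b} S.~Behnezhad, M.~Roghani, and A.~Rubinstein. Local computation algorithms for maximum matching: New lower bounds. FOCS 2023. arXiv:2311.09359.
\bibitem[BRR24]{BRR24} S.~Behnezhad, M.~Roghani, and A.~Rubinstein. Approximating maximum matching requires almost quadratic time. STOC 2024. arXiv:2406.08595.
\bibitem[CR26]{CR} E.~Cohen and M.~Roghani. Optimal LCA and sublinear estimation for bipartite matching in $\Delta^{O(1/\epsilon)}$ queries. arXiv:2611.06024, 2026.
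\bibitem[FPV18]{FPV} U.~Feige, B.~Patt-Shamir, and S.~Vardi. On the probe complexity of local computation algorithms. ICALP 2018. Theorem numbering as in arXiv:1703.07734.
\bibitem[GR98]{GR} O.~Goldreich and D.~Ron. A sublinear bipartiteness tester for bounded degree graphs. STOC 1998.
\bibitem[PR07]{PR} M.~Parnas and D.~Ron. Approximating the minimum vertex cover in sublinear time and a connection to distributed algorithms. \emph{Theoretical Computer Science} 381:183--196, 2007.
\bibitem[PW96]{PW} J.~Propp and D.~Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures \& Algorithms} 9:223--252, 1996.
\bibitem[YYI09]{YYI} Y.~Yoshida, M.~Yamamoto, and H.~Ito. An improved constant-time approximation algorithm for maximum matchings. STOC 2009.
\end{thebibliography}

\end{document}
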